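\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate,a4}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eend}{end}
\DeclareMathOperator{\vol}{vol}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\DO{\mathcal{DO}}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cA{\mathcal A}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\eps{\varepsilon}
\newcommand\bv{\mathbf v}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The heat asymptotics in complex time on filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dave and Haller obtained the short-time heat kernel expansion of non-negative Rockland differential operators on closed filtered manifolds. We extend it to regions of complex time which are tangent to the imaginary axis, and we determine how large these regions can be. For an operator of order $r$ and a filtration of depth $m$, the expansion holds in $\Re t\geq|t|^\kappa$ whenever $\kappa<rm/(rm-1)$. In every depth there is a Rockland operator whose heat trace violates it at the critical exponent. The filtration need not have constant rank. We also prove a local Weyl law with relative remainder $O(\lambda^{-1/rm})$, which gives a power saving in the eigenvalue count on every closed filtered manifold. The exponent in the local law is optimal in every depth, and in depth two it is optimal even for filtrations of constant rank. In particular, H\"ormander's remainder estimate for the spectral function does not extend to Rockland operators.
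\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of a non-negative hypoelliptic operator is a holomorphic function of time on the right half plane. Its expansion along the positive axis yields the leading term of Weyl's law. Finer information about the spectrum is located near the imaginary axis. In this paper we ask how close to that axis the expansion remains valid.

For real time the question has a long history. Sums of squares were treated by M\'etivier \cite{Met}, Ben Arous \cite{BA}, and Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT1,CHT2}. For CR and Heisenberg manifolds see \cite{BGS,P08}. Using the calculus of van Erp and Yuncken \cite{EY}, Dave and Haller \cite{DH} proved the full expansion for all non-negative Rockland differential operators on closed filtered manifolds. Their theorem is our starting point.

\subsection{Filtered manifolds and their operators}
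We allow the rank of the filtration to jump, as Androulidakis, Mohsen and Yuncken do in \cite{AMY}. The Rockland condition is then replaced by maximal hypoellipticity. In this generality, Gaussian bounds are due to Street \cite{St}, and a description of the leading heat coefficient by Mohsen is announced in \cite{AMY}. Filtrations of constant rank will be called regular. They are the ones considered in \cite{DH}, and our results appear to be new for them as well.

\subsection{Heat kernel asymptotics}
Our main result is a remainder estimate for the heat expansion which is uniform up to the imaginary axis. Its range depends only on the order $r$ of the operator and the depth $m$ of the filtration, and this range is optimal. For estimates of elliptic heat kernels in complex time see \cite{GG}.

The proof uses no parametrix. We rescale around a point, as in \cite{Met,CHT1}, and differentiate with respect to the scale. Each derivative costs a factor $(|t|/\Re t)^{m+1}$. Since the kernel is holomorphic in $t$, one of these $m+1$ powers is regained by integrating away from the real axis. Commuting with the generator of dilations to gain spectral regularity is the idea behind Mourre's method \cite{Mou,JMP}, and related scaling arguments occur in Ivrii's work \cite{Iv}.

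\subsection{Applications}
For elliptic operators, Weyl's law holds pointwise with relative remainder $O(\lambda^{-1/r})$, see \cite{Ho,Iv}. The Weyl laws in \cite{Met,DH,CHT2} concern the leading term, as do the recent extensions in \cite{LMSZ,P26}. More precise results exist for particular geometries. Operators with symplectic characteristics are studied in \cite{MS,Moh}, and Savale \cite{Sa} proved a sharp law for sub-Laplacians on quasi-contact $4$-manifolds. We know of no power saving on general filtered manifolds, even for sub-Laplacians.

We obtain the relative remainder $O(\lambda^{-1/rm})$ in general, and H\"ormander's remainder for all Rockland operators on contact manifolds. One might hope for H\"ormander's pointwise estimate on every regular filtered manifold. We show that it fails already in depth two. Whether it holds after integration over the manifold remains open.

\subsection{Structure of the paper}
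The results are stated in Section~\ref{S:results}. Section~\ref{S:calculus} develops a small semiclassical calculus based at one point. It is applied to the heat kernel in Section~\ref{S:heat} and to Weyl's law in Section~\ref{S:weyl}. The counterexamples are constructed in Section~\ref{S:opt}.

\section{Statement of the main results}\label{S:results}

Let $M$ be a closed manifold of dimension $d\geq2$ with a volume density $dx$, and let $E$ be a Hermitian vector bundle over $M$. A \emph{filtration of depth $m$} is a sequence of finitely generated $C^\infty(M)$-modules of vector fields
$$
0=\cF^0\subseteq\cF^1\subseteq\cdots\subseteq\cF^m=\cF^{m+1}=\cdots=\Gamma^\infty(TM)
$$
such that $[\cF^i,\cF^j]\subseteq\cF^{i+j}$. We write $\cF^j(x)\subseteq T_xM$ for the space of values at $x$. The \emph{homogeneous dimension} at $x$ is
$$
n=n(x):=\sum_jj\dim\bigl(\cF^j(x)/\cF^{j-1}(x)\bigr).
$$
The filtration is \emph{regular} if each $\cF^j$ is the module of sections of a subbundle.

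Let $\DO^j$ be the space of finite sums of operators $\Phi\nabla_{V_1}\cdots\nabla_{V_p}$, where $\Phi\in\Gamma^\infty(\eend(E))$, $\nabla$ is a connection, $V_i\in\cF^{j_i}$ and $\sum j_i\leq j$. This filtration is compatible with products and formal adjoints. We call $A\in\DO^r$ \emph{maximally hypoelliptic} if, for every $l\geq1$,
\begin{equation}\label{E:MH}
u\in L^2(E),\quad A^lu\in L^2(E)\quad\Longrightarrow\quad Bu\in L^2(E)\ \text{ for all }B\in\DO^{rl}.
\end{equation}
Rockland operators on regular filtered manifolds have this property, see \cite[Theorem~3.13 and Corollary~3.24]{DH17}. In general, it is equivalent to injectivity of the principal symbol in the non-trivial representations of the Helffer--Nourrigat cone \cite[Theorem~C]{AMY}. For regular filtrations this is the Rockland condition.

Suppose in addition that $A$ is formally selfadjoint and non-negative. By \eqref{E:MH}, an $L^2$ solution of $Au=\pm iu$ is smooth, hence zero. So $A$ is essentially selfadjoint. It also follows that the spectrum is discrete and that $\Gamma^\infty(E)$ is the intersection of the domains of the powers of $A$. The closed graph theorem gives
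\begin{equation}\label{E:apriori}
\|Bu\|\leq C_B\|(1+A)^lu\|,\qquad B\in\DO^{rl}.
\end{equation}
For $\Re t>0$ we denote the kernel of $e^{-tA}$ with respect to $dx$ by $k_t(x,y)$. We put
$$
\Omega_\kappa:=\bigl\{t\in\mathbb C:0<|t|\leq1,\ \Re t\geq|t|^\kappa\bigr\},\qquad\kappa_0:=\frac{rm}{rm-1}.
$$

The following theorem strengthens \cite[Theorem~1]{DH}, which deals with real $t$ and regular filtrations.

\begin{theorem}[Heat kernel asymptotics]\label{T:heat}
Let $M$ carry a filtration of depth $m$. Let $A\in\DO^r$, $r\geq2$, be maximally hypoelliptic, formally selfadjoint and non-negative, and let $x\in M$. Then there are $q_j(x)\in\eend(E_x)$, with $q_0(x)>0$, such that
\begin{equation}\label{E:main}
\Bigl|k_t(x,x)-\sum_{j<N}t^{(j-n)/r}q_j(x)\Bigr|\leq C_N(\Re t)^{(N-n)/r}\Bigl(\frac{|t|}{\Re t}\Bigr)^{mN}
\end{equation}
for all $N\geq0$ and all $t$ with $\Re t>0$ and $|t|\leq1$. Consequently, if $\kappa<\kappa_0$, then
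\begin{equation}\label{E:cusp}
k_t(x,x)=\sum_{j<N}t^{(j-n)/r}q_j(x)+O\bigl(|t|^{(N-n)/r}\bigr),\qquad t\in\Omega_\kappa.
\end{equation}
For a regular filtration the estimates are uniform in $x$. For the standard filtration of a contact manifold they hold with $m$ replaced by $1$.
\end{theorem}

In the regular case the $q_j$ are necessarily the coefficients of \cite{DH}. So they are smooth and vanish for odd $j$.

Let $\cN_x(\lambda)\in\eend(E_x)$ be the value at $(x,x)$ of the kernel of $1_{[0,\lambda]}(A)$, and put
$$
\cR_x(\lambda):=\cN_x(\lambda)-\frac{q_0(x)}{\Gamma(1+n/r)}\lambda^{n/r}.
$$

\begin{theorem}[Local Weyl law]\label{T:weyl}
Under the hypotheses of Theorem~\ref{T:heat},
$$
\cR_x(\lambda)=O\bigl(\lambda^{(n-1/m)/r}\bigr),\qquad\lambda\to\infty.
$$
For a regular filtration the estimate is uniform in $x$. On a contact manifold it holds with $m$ replaced by $1$.
\end{theorem}

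The next statement sharpens \cite[Corollaries~1 and 3]{DH}.

\begin{corollary}[Heat trace and eigenvalues]\label{C:trace}
Suppose the filtration is regular with constant homogeneous dimension $n$, and put $a_j:=\int_M\tr q_j\,dx$. For $\kappa<\kappa_0$ we have
\begin{equation}\label{E:trace}
\tr\bigl(e^{-tA}\bigr)\sim\sum_{j=0}^\infty a_jt^{(j-n)/r}\qquad\text{as $t\to0$ in $\Omega_\kappa$.}
\end{equation}
The number of eigenvalues of $A$ in $[0,\lambda]$ is
$$
\frac{a_0}{\Gamma(1+n/r)}\lambda^{n/r}+O\bigl(\lambda^{(n-1/m)/r}\bigr).
$$
\end{corollary}

\begin{proof}
Take fiberwise traces in Theorems~\ref{T:heat} and \ref{T:weyl} and integrate over $M$.
\end{proof}

For a sub-Laplacian on an equiregular sub-Riemannian manifold of step $m$, this adds the error term $O(\lambda^{n/2-1/2m})$ to M\'etivier's formula. For the Rumin--Seshadri operators on $(2,3,5)$ manifolds considered in \cite[Section~8]{DH} we have $n=10$ and $m=3$.

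When $m=1$, flat tori show that $\kappa_0$ is optimal, and round spheres show that Theorem~\ref{T:weyl} is. Our last theorem treats the other depths. All operators in it are scalar and satisfy the hypotheses of Theorem~\ref{T:heat}.

\begin{theorem}[Optimality]\label{T:opt}
Let $m\geq2$ and $\eps>0$.
\begin{enumerate}[(a)]
\item There is a Rockland operator of order $r=4m$ on a closed regular filtered manifold of depth $m$ for which \eqref{E:trace} fails when $\kappa=\kappa_0$.
\item There are a filtration of depth $m$ on the $2$-torus, an operator and a point $x$ such that $\cR_x(\lambda)$ is not $O(\lambda^{(n-1/m-\eps)/r})$.
\item There are a regular filtration of depth two on the $3$-torus and a Rockland operator such that $\sup_x|\cR_x(\lambda)|$ is not $O(\lambda^{(n-1/2-\eps)/r})$.
\end{enumerate}
\end{theorem}

Thus the range of $\kappa$ in Theorem~\ref{T:heat} is exact in every depth, within the class studied in \cite{DH}. For Weyl's law some questions are left. We do not know the best remainder for the number of eigenvalues, nor the best local remainder for regular filtrations of depth at least three. Our examples have high order, and we make no claim of optimality for sub-Laplacians.

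\section{A semiclassical calculus at a point}\label{S:calculus}

In Sections~\ref{S:calculus}--\ref{S:weyl} we fix $A$ and $x$ as in Theorem~\ref{T:heat}, and a unit vector $\bv\in E_x$. By polarization it suffices to estimate matrix elements at $\bv$. All constants are independent of the parameter $h\in(0,1]$.

In the regular case, the choices below can locally be made to depend smoothly on $x$. Each estimate involves finitely many operators. A smooth family in $\DO^j$ is a combination of fixed operators with smoothly varying coefficients. Hence all constants are then uniform in $x$, and we will not repeat this.

\subsection{Weighted coordinates}
Choose vector fields $X_i\in\cF^{w_i}$, $1\leq i\leq d$, such that the vectors $X_i(x)$ with $w_i\leq j$ form a basis of $\cF^j(x)$ for each $j$. Then $w_i\leq m$ and $\sum w_i=n$. We use the coordinates $y\mapsto\exp(\sum y_iX_i)(x)$ and the dilations $\delta_\eps y:=(\eps^{w_i}y_i)_i$.

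Give $y_i$ the weight $w_i$. Let $\cI^k\subseteq C^\infty(M)$ be the ideal of functions whose Taylor series at $x$ contains only monomials of weight at least $k$. For $k\leq0$ this is all of $C^\infty(M)$. The following facts are standard, cf.\ \cite{Be}.

\begin{lemma}\label{L:coord}
If $X\in\cF^j$, then $X\cI^k\subseteq\cI^{k-j}$. Near $x$ we have $\partial_{y_l}=\sum_ic_{li}X_i$ with $c_{li}\in\cI^{w_i-w_l}$.
\end{lemma}

\begin{proof}
The derivative $\partial^\alpha f(0)$ is the value at $x$ of a symmetrized product of the $X_i$ applied to $f$. Now consider a word $V_1\cdots V_p$ with $V_i\in\cF^{j_i}$. Modulo shorter words of no greater weight, it is symmetric in its letters. Moreover, $(V_1\cdots V_pf)(x)$ depends on $V_1$ only through $V_1(x)$. So, modulo shorter words, we may replace each letter by a constant combination of the $X_l$ with $w_l\leq j_i$, and then symmetrize. By induction on $p$, this functional is a combination of derivatives $\partial^\alpha f(0)$ of weight at most $\sum j_i$.

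Hence $f\in\cI^k$ if and only if $(Bf)(x)=0$ for all scalar $B\in\DO^{k-1}$. This proves the first claim. In particular $X_iy_l\in\cI^{w_l-w_i}$, and the second claim follows from Cramer's rule.
\end{proof}

Consider a fixed small ball in the rescaled coordinates $\delta_{1/h}y$. By the lemma, the fields $h^jX$ with $X\in\cF^j$ have coefficients bounded in $C^\infty$ there. Conversely, the coordinate fields are combinations of the $h^{w_i}X_i$ with such coefficients.

\subsection{Operators and norms}
Let $\cA_0$ be the $*$-algebra of finite sums $\sum c(h)h^jB$ with $c$ bounded and $B\in\DO^j$. It contains
$$
H:=h^rA.
$$
Let $\cA_k$ consist of the finite sums of operators $Qh^{-l}f$ with $Q\in\cA_0$, $f\in\cI^l$ and $0\leq l\leq k$.

\begin{lemma}\label{L:alg}
If $f\in\cI^l$ and $l\geq1$, then $[h^{-l}f,\cA_0]\subseteq\cA_{l-1}$. Moreover, $\cA_k\cA_l\subseteq\cA_{k+l}$ and $\cA_k^*=\cA_k$.
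\end{lemma}

\begin{proof}
For $X\in\cF^j$ we have $[h^j\nabla_X,h^{-l}f]=h^{j-l}Xf$, which lies in $\cA_{l-1}$ by Lemma~\ref{L:coord}. Assume inductively that $\cA_{l-1}$ is an $\cA_0$-bimodule. Then the Leibniz rule gives the first claim, which in turn shows that $\cA_l$ is a bimodule. The rest follows from $\cI^k\cI^l\subseteq\cI^{k+l}$.
\end{proof}

For $s\in\Z$ put $\|u\|_s:=\|(1+H)^su\|$. Define a distributional section $\omega$ by
$$
\langle u,\omega\rangle=h^{n/2}\langle u(x),\bv\rangle,\qquad u\in\Gamma^\infty(E).
$$

\begin{lemma}\label{L:norms}
For $Q\in\cA_0$ and $s\geq0$ there is $s'$ with $\|Qu\|_s\leq C\|u\|_{s'}$ and $\|Qu\|_{-s'}\leq C\|u\|_{-s}$. Moreover, $\|\omega\|_{-s_0}\leq C$ for some $s_0$.
\end{lemma}

\begin{proof}
Let $B\in\DO^j$. Jensen's inequality for the Friedrichs extension of $B^*B$, together with \eqref{E:apriori}, gives
$$
\|Bu\|^2\leq\|(B^*B)^ru\|^{1/r}\|u\|^{2-1/r}\leq C\|(1+A)^{2j}u\|^{1/r}\|u\|^{2-1/r}\leq Ch^{-2j}\|u\|_{2j}^2.
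$$
Applied to the terms of $(1+H)^sQ$, this yields the first estimate. The second follows by duality. Sobolev's inequality in the rescaled coordinates bounds $h^{n/2}|u(x)|$ by finitely many norms $\|Qu\|$ with $Q\in\cA_0$. This gives the last claim.
\end{proof}

The next lemma expresses that a wave emitted at $x$ travels a distance $O(hT)$ in time $T$.

\begin{lemma}\label{L:words}
Let $Q_i\in\cA_{k_i}$ and $K=k_0+\dots+k_p$. Suppose $T\geq1$, $|\zeta_i|\leq T$, $\Re\zeta_i\geq0$ and $\sum\Re\zeta_i\geq1/4$. Then, for every $s$,
$$
\bigl\|Q_0e^{-\zeta_1H}Q_1\cdots e^{-\zeta_pH}Q_p\,\omega\bigr\|_s\leq CT^K,
$$
with $C$ independent of $T$ and the $\zeta_i$.
\end{lemma}

\begin{proof}
We use induction on $K$, for all $p$ at once. Let $K=0$. Every exponential is a contraction in every norm $\|\cdot\|_s$. One of them has $\Re\zeta_i\geq1/4p$, so it is uniformly bounded between any two of these norms. Now apply Lemma~\ref{L:norms} on both sides of it.

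Let $K>0$. We may assume that the last factor $Q_i$ with $k_i>0$ has the form $Qh^{-l}f$ with $Q\in\cA_0$, $f\in\cI^l$ and $1\leq l\leq k_i$. Commute $h^{-l}f$ to the right, until it reaches $\omega$ and annihilates it. A commutator with a later $Q_j$ lowers $K$, by Lemma~\ref{L:alg}. A commutator with an exponential is
$$
[h^{-l}f,e^{-\zeta H}]=\zeta\int_0^1e^{-\sigma\zeta H}[H,h^{-l}f]e^{-(1-\sigma)\zeta H}\,d\sigma.
$$
It also lowers $K$, at the cost of a factor $T$.
\end{proof}

\subsection{Change of scale}
Let $\mathcal E$ be a vector field on $M$ which equals $\sum w_iy_i\partial_{y_i}$ near $x$. Let $\nabla$ be a connection which is trivial near $x$. For $\eps$ close to $1$ put
$$
U_\eps:=\exp\bigl((\log\eps)\nabla_{\mathcal E}\bigr),\qquad H_\eps:=\eps^rU_\eps HU_\eps^{-1},\qquad W_k:=\partial_\eps^kH_\eps\big|_{\eps=1}.
$$
Near $x$, the operator $U_\eps$ is the pull back by $\delta_\eps$. We define $\psi(H_\eps):=U_\eps\psi(\eps^rH)U_\eps^{-1}$.

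Let $\mu$ be the positive measure with $\mu([0,\lambda])=\langle\cN_x(\lambda)\bv,\bv\rangle$. Since $U_\eps^{-1}\omega=\eps^n\omega$ and $U_\eps^*\omega=\omega$, every rapidly decreasing $\psi$ satisfies
\begin{equation}\label{E:scale}
\langle\psi(H_\eps)\omega,\omega\rangle=(\eps h)^n\int\psi\bigl((\eps h)^rs\bigr)\,d\mu(s).
\end{equation}

The depth affects the exponents in our estimates only through the following lemma.

\begin{lemma}\label{L:W}
We have $W_k\in h^k\cA_{mk}$. On a contact manifold the choices can be made so that $W_k\in h^k\cA_k$.
\end{lemma}

\begin{proof}
The operator $H_\eps$ is a sum of products of factors $\eps h$, $U_\eps\Phi U_\eps^{-1}$ and $(\eps h)^jU_\eps\nabla_XU_\eps^{-1}$, where $X\in\cF^j$ and $1\leq j\leq m$. By the Leibniz rule it suffices to treat the $k$-th derivative of each factor, for $k\geq1$. The first factor is clear. The $k$-th derivative of $\Phi(\delta_\eps y)$ has entries in $\cI^k$, so it lies in $h^k\cA_k$.

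Write $X=\sum a_i\partial_{y_i}$, with $a_i\in\cI^{w_i-j}$. Near $x$,
$$
\eps^jU_\eps\nabla_XU_\eps^{-1}=\sum\eps^{j-w_i}a_i(\delta_\eps y)\partial_{y_i}.
$$
A monomial of weight $\ell$ in $a_i$ is multiplied by $\eps^{\ell+j-w_i}$, and this exponent is a non-negative integer. So the $k$-th derivative has coefficients in $\cI^{l_i}$, where $l_i:=w_i-j+k$. By Lemma~\ref{L:coord} it equals $\sum b_iX_i$ with $b_i\in\cI^{l_i}$. Now
$$
h^jb_iX_i=h^k(h^{-l_i}b_i)(h^{w_i}X_i),\qquad l_i\leq m-1+k\leq mk.
$$
The remaining part, away from $x$, has the form $h^jfB$ with $B\in\DO^m$ and $f$ vanishing near $x$. It is handled in the same way, with $w_i$ replaced by $m$.

On a contact manifold, use a Darboux chart and a left invariant frame $X_i$ of the Heisenberg group. The dilation field is then a contact vector field. Cutting off its Hamiltonian, we obtain a global contact field $\mathcal E$. Its flow preserves the filtration. So only terms with $w_i\leq j$ occur, and $l_i\leq k$.
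\end{proof}

From now on, $m$ may be read as $1$ in the contact case.

\section{Heat kernel asymptotics}\label{S:heat}

This section contains the proof of Theorem~\ref{T:heat}. We begin with the derivatives in the scale.

\begin{lemma}\label{L:duhamel}
Let $Q\in\cA_K$, $\Re\zeta\geq1/4$ and $T=\max(1,|\zeta|)$. Then, at $\eps=1$,
$$
\bigl\|Q\,\partial_\eps^Ne^{-\zeta H_\eps}\omega\bigr\|_s\leq Ch^NT^{(m+1)N+K}.
$$
The same holds with $e^{-\zeta H_\eps}$ replaced by its adjoint.
\end{lemma}

\begin{proof}
The operators $e^{-\zeta H_\eps}$ act on smooth and on distributional sections, and they depend smoothly on $\eps$. By Duhamel's formula, the $N$-th derivative is a linear combination of integrals
$$
\zeta^p\int_{\sigma_0+\dots+\sigma_p=1,\ \sigma_i\geq0}e^{-\sigma_0\zeta H}W_{k_1}e^{-\sigma_1\zeta H}\cdots W_{k_p}e^{-\sigma_p\zeta H}\,d\sigma,
$$
where $k_i\geq1$ and $\sum k_i=N$. Since $p\leq N$, the claim follows from Lemmas~\ref{L:alg}, \ref{L:words} and \ref{L:W}.
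\end{proof}

Consider the holomorphic function
$$
f(w):=w^n\int e^{-w^rs}\,d\mu(s)=w^n\langle k_{w^r}(x,x)\bv,\bv\rangle,\qquad|\arg w|<\pi/2r.
$$
Let $|w|\leq1$. Put $t=w^r$, $h^r=\Re t$, $\zeta=t/h^r$ and $T=|\zeta|=|t|/\Re t$. By \eqref{E:scale},
$$
f(\eps w)=\zeta^{n/r}\langle e^{-\zeta H_\eps}\omega,\omega\rangle.
$$
Differentiate $N$ times at $\eps=1$, and use Lemmas~\ref{L:norms} and \ref{L:duhamel}. As $|w|=hT^{1/r}$, we get
\begin{equation}\label{E:fN}
|f^{(N)}(w)|\leq C_NT^{(m+1)N+(n-N)/r}.
\end{equation}
For $N=0$ this is \eqref{E:main}. On the positive axis $T=1$. So $f$ extends smoothly to $[0,1]$, and we define $q_j(x)$ by $\langle q_j(x)\bv,\bv\rangle=f^{(j)}(0)/j!$.

For $N\geq1$ we use Taylor's formula,
$$
f(w)-\sum_{j<N}\frac{f^{(j)}(0)}{j!}w^j=\frac1{(N-1)!}\int_0^w(w-w')^{N-1}f^{(N)}(w')\,dw'.
$$
We integrate along the real axis to $|w|$, and then along the circle to $w$. The segment contributes $O(|w|^N)$. On the circle put $\gamma=\pi/2r-|\arg w'|$. Then $|w-w'|\leq|w|\gamma$, and the value of $T$ at $w'$ is comparable to $1/\gamma$. By \eqref{E:fN}, the arc contributes at most
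$$
C|w|^N\int_{c/T}^{\infty}\gamma^{N-1}\gamma^{-(m+1)N-(n-N)/r}\,d\gamma\leq C|w|^NT^{mN+(n-N)/r}.
$$
Here we used $mN+(n-N)/r>0$. Dividing by $|w|^n$ gives the bound $Ch^{N-n}T^{mN}$, which is \eqref{E:main}.

If $t\in\Omega_\kappa$ and $\kappa<\kappa_0$, then $hT^m\leq|t|^c$ with $c=m-\kappa(m-1/r)>0$. So the right hand side of \eqref{E:main} is $O(|t|^{cN-\kappa n/r})$. Using this with a larger $N$, we obtain \eqref{E:cusp}.

It remains to prove $q_0(x)>0$. Let $u=\chi(\delta_{1/h}y)\bv$, where $\chi$ has small support and $\chi(0)=1$. Then $\|u\|_s\leq C_sh^{n/2}$ for all $s$. With $\Pi=1_{[0,L]}(H)$ we have
$$
h^{n/2}=\langle u,\omega\rangle\leq\|u\|\,\|\Pi\omega\|+L^{-1}\|u\|_{s_0+1}\|\omega\|_{-s_0}\leq Ch^{n/2}\bigl(\|\Pi\omega\|+L^{-1}\bigr).
$$
For a fixed large $L$ this bounds $\|\Pi\omega\|$ from below. Hence $f(h)\geq e^{-L}\|\Pi\omega\|^2$ is bounded from below as well. Theorem~\ref{T:heat} is proved. \qed

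\section{Weyl's law with remainder}\label{S:weyl}

To reach the exact exponent in Theorem~\ref{T:weyl}, we repeat the argument for the resolvent, where positivity is available. Put
$$
\psi(u):=\frac{e^{1-u}}{1-u},\qquad g(w):=w^n\int\psi(w^rs)\,d\mu(s),\qquad0<|\arg w|\leq\frac\pi{4r}.
$$
For $|w|\leq1$ we now write $h=|w|$, $w^r=h^r\zeta$, $\varphi=|\arg\zeta|$ and $\sigma=h^rs$. Theorem~\ref{T:heat} gives $h^n\int e^{-\sigma/2}d\mu\leq C$. We will also need the Poisson integral
$$
P(w):=\varphi\,h^n\int\frac{e^{-\sigma/2}}{|1-\zeta\sigma|^2}\,d\mu(s).
$$

\begin{lemma}\label{L:g}
We have $P\leq C(1+|g|)$, and
$$
|g^{(k)}(w)|\leq C\varphi^{-k(m+1)}\bigl(1+|g(w)|\bigr),\qquad k=1,2.
$$
\end{lemma}

\begin{proof}
Comparing the poles, we find
$$
\zeta\psi(\zeta\sigma)=\frac{e^{\bar\zeta-\sigma}}{\bar\zeta-\sigma}+O(e^{-\sigma/2}).
$$
Hence $h^n\int e^{-\sigma}(\bar\zeta-\sigma)^{-1}d\mu=O(1+|g|)$. The imaginary part of this integral controls the part of $P$ where $\sigma\leq2$. The other part is bounded. This proves the first claim.

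Put $R_\eps=(1-\zeta H_\eps)^{-1}$, $v_\eps=e^{-\zeta H_\eps/2}\omega$ and $\tilde v_\eps=(e^{-\zeta H_\eps/2})^*\omega$. We omit the subscript when $\eps=1$. By \eqref{E:scale},
\begin{equation}\label{E:geps}
g(\eps w)=e\,\zeta^{n/r}\langle R_\eps v_\eps,\tilde v_\eps\rangle.
\end{equation}
The operator $R$ has norm $O(\varphi^{-1})$ in each norm $\|\cdot\|_s$. With $a:=1+\|Rv\|=1+\|R^*\tilde v\|$ we have
\begin{equation}\label{E:a}
a^2\leq C\varphi^{-1}(1+P)\leq C\varphi^{-1}(1+|g|).
\end{equation}

We claim that
\begin{equation}\label{E:QR}
\|QRv\|_s+\|QR^*\tilde v\|_s\leq C\varphi^{-K}a,\qquad Q\in\cA_K.
\end{equation}
By symmetry it suffices to treat $Rv$. For $K=0$, use $HRv=\bar\zeta(Rv-v)$, the bounds $\|v\|_s\leq C$ and Lemma~\ref{L:norms}. For the inductive step let $f\in\cI^l$ with $l\geq1$. Then
$$
h^{-l}fRv=R\,h^{-l}fv+\zeta R\,[h^{-l}f,H]Rv.
$$
The first term is $O(\varphi^{-1})$ by Lemma~\ref{L:words}. The second is $O(\varphi^{-1}\varphi^{1-l}a)$ by Lemma~\ref{L:alg} and the inductive hypothesis. This proves \eqref{E:QR}.

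Now differentiate \eqref{E:geps} at $\eps=1$, using $\partial_\eps R_\eps=\zeta R_\eps(\partial_\eps H_\eps)R_\eps$. By Lemma~\ref{L:duhamel}, the $k$-th derivatives of $v_\eps$ and $\tilde v_\eps$ are $O(h^k)$. By Lemma~\ref{L:W} and \eqref{E:QR}, the vectors $W_kRv$ and $W_k^*R^*\tilde v$ are $O(h^k\varphi^{-mk}a)$.

The first derivative consists of the term $\zeta\langle W_1Rv,R^*\tilde v\rangle=O(h\varphi^{-m}a^2)$ and of terms which are $O(h\varphi^{-1})$. The second derivative consists of multiples of
$$
\langle RW_1Rv,W_1^*R^*\tilde v\rangle=O(h^2\varphi^{-2m-1}a^2),\qquad\langle W_2Rv,R^*\tilde v\rangle=O(h^2\varphi^{-2m}a^2),
$$
and of terms in which $v_\eps$ or $\tilde v_\eps$ is differentiated. The latter are $O(h^2\varphi^{-m-1}a)$. In view of \eqref{E:a}, the lemma follows.
\end{proof}

On the two rays $\varphi=\pi/4$ the function $g$ is bounded, and hence so are $g'$ and $g''$. Let $g_\pm$ be the limits of $g$ at $0$ along these rays. On the circle $|w|=h$ we have
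$$
|\partial_\varphi g|\leq Ch\varphi^{-m-1}(1+|g|).
$$
Put $\varphi_0:=h^{1/m}$, and let $h$ be small. Since $\int_{\varphi_0}^\infty h\varphi^{-m-1}d\varphi=1/m$, Gronwall's inequality gives
\begin{equation}\label{E:gbound}
|g|+P\leq C\qquad\text{for }\varphi\geq\varphi_0.
\end{equation}
Next apply Taylor's formula of order two along a ray $\varphi=\pi/4$ and then along the circle, as in Section~\ref{S:heat}. This yields
\begin{equation}\label{E:gexp}
g(w)=g_\pm+O\bigl(h+h^2\varphi^{-2m}\bigr)\qquad\text{for }\varphi\geq\varphi_0.
\end{equation}

We conclude with Pleijel's contour argument \cite{Pl,Ag}. Let $\lambda=h^{-r}$, and assume that neither $\lambda$ nor $\lambda/2$ is an eigenvalue. Let $\Gamma$ be the boundary of $\{\lambda/2\leq|z|\leq\lambda,\ |\arg z|\leq\pi/4\}$. By the residue theorem,
$$
\mu\bigl((\lambda/2,\lambda]\bigr)=\frac1{2\pi i}\int\Bigl(\int_\Gamma\psi(s/z)\frac{dz}z\Bigr)d\mu(s).
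$$

First consider the short arc $|z|=\lambda$, $|\arg z|\leq\varphi_0$. For $\sigma\neq1$ we have
$$
\int_{-\varphi_0}^{\varphi_0}\psi(\sigma e^{i\theta})\,d\theta=2\varphi_0\psi(\sigma e^{i\varphi_0})+O\Bigl(\frac{\varphi_0^2\,e^{-\sigma/2}}{|1-\sigma e^{i\varphi_0}|^2}\Bigr).
$$
For $|\sigma-1|\geq\varphi_0$ this follows from the mean value theorem. For $|\sigma-1|<\varphi_0$ it says that the left hand side is bounded. That is true because $\psi(u)-(1-u)^{-1}$ is entire, and the even part of $\theta\mapsto(1-\sigma e^{i\theta})^{-1}$ is a constant plus a Poisson kernel. By \eqref{E:gbound}, this arc therefore contributes $O(h^{-n}\varphi_0)$. The corresponding short arc on $|z|=\lambda/2$ is treated in the same way.

On the rest of $\Gamma$ we integrate in $s$ first, which gives $z^{n/r-1}g(z^{-1/r})$. We insert \eqref{E:gexp} and note that $\int_{\varphi_0}^\infty h^2\varphi^{-2m}d\varphi=O(\varphi_0)$. Altogether,
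$$
\mu\bigl((\lambda/2,\lambda]\bigr)=c\lambda^{n/r}+O\bigl(\lambda^{(n-1/m)/r}\bigr),
$$
where $c$ depends only on $g_\pm$, $n$ and $r$. By right continuity this holds for all large $\lambda$. Since $n>1/m$, summation over dyadic intervals gives $\mu([0,\lambda])=c'\lambda^{n/r}+O(\lambda^{(n-1/m)/r})$. Taking Laplace transforms, we identify $c'=\langle q_0(x)\bv,\bv\rangle/\Gamma(1+n/r)$. Theorem~\ref{T:weyl} is proved. \qed

\section{Optimality}\label{S:opt}

In this section we prove Theorem~\ref{T:opt}. We write $\Lambda$ for a large frequency, which corresponds to eigenvalues of size $\Lambda^r$. The relation $a\asymp b$ means that $a/b$ stays in a fixed compact subset of $(0,\infty)$.

The first two examples have a common form. Let $X$ and $Y$ be bracket generating vector fields, and let $Z$ commute with both. Assume all three are divergence free. Assign to them the weights $1$, $1$ and $m$, and let $\cF^j$ be generated by their iterated brackets of weight at most $j$. For a positive definite binary form $F$ put
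\begin{equation}\label{E:AF}
\cL:=-X^2-Y^2,\qquad A:=F(\cL^m,-Z^2),\qquad r=2m\deg F.
\end{equation}
Then $A$ satisfies \eqref{E:MH}. Indeed, expansion in joint eigenfunctions of $\cL$ and $Z$ shows that $A^lu\in L^2$ implies $(1+\cL)^{j/2}Z^ku\in L^2$ for $j+mk\leq rl$. By \cite{RS} and interpolation, every word of length $j$ in $X$ and $Y$ is bounded relative to $(1+\cL)^{j/2}$.

\subsection{The heat trace on filiform nilmanifolds}
Consider the Lie algebra with basis $X,Y_1,\dots,Y_{m+1}$ whose non-trivial brackets are $[X,Y_j]=Y_{j+1}$ for $j\leq m$. Let $G$ be the simply connected group and $M$ a compact quotient of $G$ by a lattice. Put $Y=Y_1$ and $Z=Y_{m+1}$. The resulting filtration is regular of depth $m$. The point is that $Z$ has weight $m$ although it is a bracket of length $m+1$. In \eqref{E:AF} we take
$$
F(a,b)=a^2-2\beta ab+b^2,\qquad\beta:=\frac{2\sqrt{m(m+1)}}{2m+1}<1.
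$$

Let $\mu$ now denote the Plancherel measure of the commuting pair $(\sqrt\cL,-iZ)$ on $G$, see \cite{Ma}. Thus the convolution kernel of $\Phi(\sqrt\cL,-iZ)$ takes the value $\int\Phi(s,\tau)e^{iv\tau}d\mu$ at $\exp(vZ)$. The measure $\mu$ is even in $\tau$, because $Y_j\mapsto-Y_j$ is an automorphism. It is homogeneous under $(s,\tau)\mapsto(cs,c^{m+1}\tau)$, of degree $Q=1+(m+1)(m+2)/2$. It is supported in $|\tau|\leq Cs^{m+1}$, because $\|Zu\|\leq C\|\cL^{(m+1)/2}u\|$. So in terms of $\theta=|\tau|/s^{m+1}$ it equals $s^{Q-1}ds\,d\nu(\theta)$, for a finite measure $\nu$ on $[0,C]$.

We will show that a positive multiple of $A$ has the property in Theorem~\ref{T:opt}(a). Suppose not. Then \eqref{E:trace} holds for $A$ in each of the regions $\Re t\geq c|t|^{\kappa_0}$, $c>0$. We derive a contradiction in four steps.

\emph{Step 1.} Let $a\in C_c^\infty(0,\infty)$ and $\xi\asymp\Lambda^{1/m}$. Put $a_\xi(u)=a(u)u^{i\xi}$. We claim that
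\begin{equation}\label{E:step1}
\int a_\xi\bigl(F(s^{2m},\tau^2)^{1/r}/\Lambda\bigr)\,d\mu=O(\Lambda^{-\infty}).
\end{equation}
Write $a_\xi(u^{1/r})=\int\alpha(y)e^{-(1+iy)u}dy$. The function $\alpha$ is bounded, and it is $O(|y|^{-\infty})$ for $|y|\geq C\xi$. For $|y|\leq C\xi$, the time $t=\Lambda^{-r}(1+iy)$ lies in one of the regions above, so we may insert \eqref{E:trace}. Each of its terms contributes a multiple of
$$
\Lambda^{n-j}\int a_\xi(u^{1/r})u^{(n-j)/r-1}du=O(\Lambda^{-\infty}),
$$
and the remainder is as small as we like. Hence $\tr a_\xi(A^{1/r}/\Lambda)=O(\Lambda^{-\infty})$.

Let $\Phi(s,\tau)$ be the integrand in \eqref{E:step1}. Its derivatives of order $j$ are $O((\xi/\Lambda)^j)$, and $\xi/\Lambda\leq C\Lambda^{-1/2}$. So, up to an error which is $O(\Lambda^{-\infty})$ in Schwartz space, $\hat\Phi$ is supported in an arbitrarily small fixed neighborhood of the origin. The operators $\cos(u\sqrt\cL)$ and $e^{vZ}$ have finite propagation speed \cite{Mel}. Therefore the trace equals $\vol(M)\int\Phi\,d\mu+O(\Lambda^{-\infty})$, which proves \eqref{E:step1}.

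\emph{Step 2.} We claim that for all $b\in C_c^\infty(0,\infty)$ and $|\xi|\asymp\Lambda^{1/m}$,
\begin{equation}\label{E:step2}
J_b:=\int b(\Lambda\theta)(\Lambda\theta)^{-i\xi}\,d\nu(\theta)=O(\Lambda^{-\infty}).
\end{equation}
By conjugation we may assume $\xi>0$. We have $F(s^{2m},\tau^2)^{1/r}=\gamma(\theta s)/\theta$, where
$$
\gamma(v)=v(1-2\beta v^2+v^4)^{1/4m},\qquad\frac{v\gamma'(v)}{\gamma(v)}=\frac{(\sqrt m-\sqrt{m+1}\,v^2)^2}{m(1-2\beta v^2+v^4)}.
$$
The last expression has positive limits at $0$ and $\infty$. It has a single positive zero $v_0$, of order two. With $p=\Lambda\theta$, the integral over $s$ in \eqref{E:step1} equals
$$
\Lambda^Qp^{-Q}\int a_\xi\bigl(\gamma(v)/p\bigr)v^{Q-1}dv.
$$
For $p$ outside a compact subset of $(0,\infty)$, including the limit $p=0$, this is uniformly $O(\Lambda^{-\infty})$ by integration by parts in $\log v$. For the other $p$, stationary phase at the cubic critical point $v_0$ gives the expansion
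$$
\Lambda^Q\gamma(v_0)^{i\xi}p^{-i\xi}\sum_{j\geq0}\xi^{-(j+1)/3}b_j(p),\qquad b_j\in C_c^\infty(0,\infty).
$$
Here $b_0(p)=cp^{-Q}a(\gamma(v_0)/p)$ with $c\neq0$, so $b_0$ is arbitrary. Now \eqref{E:step1} shows that $\sum_{j<L}\xi^{-j/3}J_{b_j}=O(\xi^{-L/3})$ for every $L$. Thus, if $J_b=O(\xi^{-\ell/3})$ for all $b$, then the same holds with $\ell+1$. Starting from $\ell=0$, we obtain \eqref{E:step2}.

\emph{Step 3.} The wave kernel of $\cL$ at the point $\exp Z$ is the tempered distribution
$$
W(u)=\iint\cos(us)\cos(\theta s^{m+1})\,s^{Q-1}ds\,d\nu(\theta).
$$
We claim that it is smooth for $u\neq0$. Decompose dyadically in $s$. The piece where $s\asymp R$, and each of its derivatives in $u$, is a power of $R$ times a combination of integrals
$$
\iint\chi(s)e^{iR(\pm us\pm ps^{m+1})}ds\,d\nu(\theta),\qquad p=R^m\theta,\quad\chi\in C_c^\infty(0,\infty).
$$
Let $u$ vary in a compact subset of $\R\setminus\{0\}$. The phase is non-stationary in $s$ unless $p\asymp1$. So we may insert a cutoff $b(p)$, at the cost of $O(R^{-\infty})$. Choose $\tilde b\in C_c^\infty(0,\infty)$ with $\tilde bb=b$. By Fourier inversion in $\log p$,
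$$
b(p)e^{\pm iRps^{m+1}}=\tilde b(p)\int\alpha_s(\xi)p^{-i\xi}d\xi.
$$
The function $\alpha_s$ is bounded, and it is $O((R+|\xi|)^{-\infty})$ outside a range $|\xi|\asymp R$. By \eqref{E:step2} with $\Lambda=R^m$, the piece is $O(R^{-\infty})$. This proves the claim.

\emph{Step 4.} Let $D>0$ be the sub-Riemannian distance from the identity to $\exp Z$. By finite propagation speed, $W$ vanishes on $(-D,D)$. Being smooth, it is flat at $\pm D$. So for $t\searrow0$, the heat kernel of $\cL$ satisfies
\begin{equation}\label{E:flat}
p_t(\exp Z)=(4\pi t)^{-1/2}\int e^{-u^2/4t}W(u)\,du=O(t^\infty)\,e^{-D^2/4t}.
\end{equation}

On the other hand, Barilari, Boscain and Neel \cite[Corollary~2(i)]{BBN} proved the following on complete sub-Riemannian manifolds of dimension $d$. If no minimizing geodesic between two distinct points contains an abnormal segment, then the heat kernel between them is at least $ct^{-d/2}e^{-D^2/4t}$ for small $t$, where $D$ is their distance.

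This hypothesis holds here. In suitable coordinates $X=\partial_x$ and $Y=\sum_{j=0}^mx^j\partial_{y_j}/j!$. Along an extremal, the momenta dual to the $y_j$ are constant. For an abnormal extremal they are not all zero, and the covector annihilates $Y$. Then $x$ is a root of a fixed non-zero polynomial, so it is constant. Normal geodesics are analytic. Hence a minimizer from the identity which contains an abnormal segment stays in $\exp(\R Y)$, and it cannot reach $\exp Z$.

The lower bound contradicts \eqref{E:flat}, and Theorem~\ref{T:opt}(a) follows. \qed

\subsection{Eigenvalue clusters for Grushin operators}
For the other two examples we choose $F$ so that many eigenvalues nearly coincide. Given $\alpha\in\R$ and $N\geq1$, there is a positive definite binary form $F$ of degree $2N$ with
\begin{equation}\label{E:F}
F(\rho^{1-\alpha},\rho^{-\alpha})=1+O(|\rho-1|^N).
\end{equation}
Indeed, let $F(\rho,1)$ be the Taylor polynomial of $\rho^{2N\alpha}$ at $1$ of degree $N-1$, plus a large multiple of $(\rho-1)^{2N}$. In what follows we may assume $\eps<1/4$. We put $\delta=\Lambda^{-\eps/3}$ and fix $N\geq3/\eps$, so that $\delta^N\leq\Lambda^{-1}$.

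On $(\R/2\pi\Z)^2$ take $X=\partial_x$, $Y=a(x)\partial_z$ and $Z=\partial_z$. Here $a(x)=x^m$ near $0$, and all zeros of $a$ have finite order. The filtration has depth $m$, and $n=m+1$ at the origin. Define $A$ by \eqref{E:AF}, with $F$ as in \eqref{E:F} for $\alpha=m+1$.

Let $\phi$ be a real, even, normalized eigenfunction of $-\partial_x^2+x^{2m}$ on $\R$, with large eigenvalue $\ell$. The function $\phi'^2+(\ell-x^{2m})\phi^2$ decreases for $x\geq0$. Hence $\phi^2\leq2\phi(0)^2$ wherever $x^{2m}\leq\ell/2$. The virial identity $\int x^{2m}\phi^2=\ell/(m+1)$ shows that this interval carries mass at least $1/3$. Therefore $\phi(0)^2\geq c\ell^{-1/2m}$.

Put $\Lambda=\ell^{(m+1)/2}$. For integers $\tau$ with $|\tau\Lambda^{-m}-1|\leq\delta$ let
$$
u_\tau(x,z):=(2\pi)^{-1/2}\chi(x)\,\tau^{1/(2m+2)}\phi\bigl(\tau^{1/(m+1)}x\bigr)e^{i\tau z},
$$
where $\chi$ is a fixed cutoff near $0$. Then $|u_\tau(0)|^2\geq c\Lambda^{1-1/m}$. The turning points lie at $|x|\asymp\Lambda^{1/m-1}$, and the eigenfunction decays exponentially beyond them. So the cutoff causes errors which are $O(\Lambda^{-\infty})$ with all derivatives.

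Up to such errors, $u_\tau$ is a joint eigenfunction of $\cL^m$ and $-Z^2$. With $\rho=(\tau\Lambda^{-m})^{-2/(m+1)}=1+O(\delta)$, the two eigenvalues are $\Lambda^{2m}\rho^{-m}$ and $\Lambda^{2m}\rho^{-m-1}$. By \eqref{E:F}, the corresponding eigenvalue of $A$ is $\Lambda^r(1+O(\Lambda^{-1}))$.

Let $\Pi$ be the spectral projection of $A$ onto $\{|\lambda-\Lambda^r|\leq C\Lambda^{r-1}\}$, with $C$ large. Then $\Pi u_\tau-u_\tau=O(\Lambda^{-\infty})$ uniformly on $M$. The functions $\Pi u_\tau$ have norm at most $1$, and they are orthogonal since $Z$ commutes with $A$. By Bessel's inequality, the kernel of $\Pi$ satisfies
$$
\Pi(0,0)\geq\sum_\tau|\Pi u_\tau(0)|^2\geq c\,\delta\Lambda^m\Lambda^{1-1/m}=c\Lambda^{n-1/m-\eps/3}.
$$
The main term of Weyl's law changes by only $O(\Lambda^{n-1})$ across this window. This proves Theorem~\ref{T:opt}(b). \qed

\subsection{A regular example of depth two}
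On $(\R/2\pi\Z)^3$ let $X=\partial_x$, $Y=\partial_y+a(x)\partial_z$ and $Z=\partial_z$, where $a(x)=x^2$ near $0$. Let $\cF^1$ be spanned by $X$ and $Y$, and let $\cF^2$ consist of all vector fields. This filtration is regular, with $n=4$. There are now two conserved momenta, and the eigenvalues must be made nearly constant in both. The next lemma takes care of the momentum dual to $y$.

\begin{lemma}\label{L:flat}
There is a real polynomial $\phi(\eta,\sigma)$ of degree $2K$, with only terms of even total degree and with positive definite leading form, which has the following property. For $(\rho,\xi)$ near some point $(1,\xi_0)$, the level set $\{(x,\eta):\phi(\eta,\xi+x^2)=\rho\}$ contains a regular simple closed curve. This curve depends smoothly on $(\rho,\xi)$ and encloses the area
$$
I(\rho,\xi)=I_0\rho^{3/2}+O\bigl((|\rho-1|+|\xi-\xi_0|)^N\bigr),\qquad I_0>0.
$$
\end{lemma}

\begin{proof}
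Consider the Abel transform $Jw(\xi):=\int_\R w(\xi+x^2)\,dx$. It only involves the values of $w$ on $[\xi,\infty)$, and $J^2w(\xi)=\pi\int_\xi^\infty w$. Let $w_0(\sigma)=(1-\sigma^2)_+^{1/2}$. The derivative $(Jw_0)'=Jw_0'$ is negative at $0$ and tends to $+\infty$ as $\xi\searrow-1$. So it vanishes at some $\xi_0\in(-1,0)$.

For smooth $f$ supported near $\xi_0$, let $\check f\in C_c^\infty(-1,1)$ be obtained from $-\pi^{-1}Jf'$ by a fixed cutoff to the left of $\xi_0$. Then $J\check f=f$ near $\xi_0$. Apply this to
$$
f(\xi)=\bigl(Jw_0(\xi_0)-Jw_0(\xi)\bigr)\chi\bigl((\xi-\xi_0)/b\bigr),
$$
where $\chi$ is a cutoff equal to $1$ near $0$, and $b$ is small. The functions $f'$ and $f''$ are bounded independently of $b$, and their supports have length $O(b)$. Hence $\|\check f\|_{C^1}=O(b^{1/2})$.

With $w=w_0+\check f$, the function $Jw$ is constant near $\xi_0$. The curve $\eta=\pm w(\sigma)$ is $C^1$-close to the unit circle, so its dilates foliate a neighborhood of it. Let $f_j$ be supported near $\xi_0$ and equal to $(\xi-\xi_0)^j$ on a smaller neighborhood. For small $c=(c_{ij})_{i+j<N}$, the curves
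$$
\eta=\pm\Bigl(\rho\,w(\sigma/\rho)+\sum c_{ij}(\rho-1)^i\check f_j(\sigma)\Bigr)
$$
are the level sets $\phi_c=\rho$ of a smooth function without critical points, defined near the original curve. Substituting $\sigma=\xi+x^2$ gives regular simple closed curves in the $(x,\eta)$-plane. They enclose the area
$$
I_0\rho^{3/2}+2\sum c_{ij}(\rho-1)^i(\xi-\xi_0)^j,\qquad I_0=2Jw(\xi_0).
$$

Translate $\sigma$ and $\xi$ by $3$, so that the domain of $\phi_c$ is disjoint from its negative, and extend $\phi_c$ evenly. Approximate $\phi_c$ in $C^{N+1}$ by even polynomials of a common degree, uniformly and continuously in $c$. This can be done by cutting off and convolving with a polynomial kernel. Adding a small multiple of $(\eta^2+\sigma^2)^K$, with $K$ large, makes the leading form positive definite.

For these polynomials, consider the map which sends $c$ to the Taylor coefficients of $(I-I_0\rho^{3/2})/2$ of order less than $N$. It is continuous, and uniformly close to the identity on a fixed small ball. By Brouwer's theorem it has a zero.
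\end{proof}

Write $\phi=\sum\phi_{jk}\eta^j\sigma^k$, and let $D_V=-iV$. Denoting the symmetrized product by $\operatorname{Sym}$, we put
$$
S:=\sum\phi_{jk}\operatorname{Sym}(D_X^jD_Y^k)\,D_Z^{K-(j+k)/2},\qquad A:=F(S,D_Z^K).
$$
Here $F$ is as in \eqref{E:F} with $\alpha=6K$. The operator $S$ is formally selfadjoint of order $2K$ and commutes with $D_Y-aD_Z$ and $D_Z$. So $A$ is non-negative of order $r=4NK$.

Let us check the Rockland condition. In a non-trivial irreducible representation of an osculating group, $D_Z$ acts by a scalar $\tau$. If $\tau\neq0$, then $F(\cdot,\tau^K)$ is a strictly positive polynomial, so the symbol of $A$ is injective. If $\tau=0$, then the representation is a character. In that case $S$ acts by a non-zero value of the leading form of $\phi$, and the symbol is again injective.

Consider functions $e^{i(\ell y+\tau z)}u(\tau^{1/4}x)$ supported near $x=0$, where $\ell,\tau\in\Z$ and $\tau>0$. Put $\hbar=\tau^{-1/4}$ and $\xi=\ell\tau^{-1/2}$. Then $S$ acts on $u$ as $\tau^KP$, where $P$ is a semiclassical differential operator with Weyl symbol $\phi(\eta,\xi+x^2)+O(\hbar^2)$.

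We use the standard WKB construction on a regular closed energy curve, see \cite{Du}. It applies whenever the Bohr--Sommerfeld condition
$$
I(\rho,\xi)=2\pi\hbar(k+1/2),\qquad k\in\Z,
$$
holds, and it provides a unit vector $u$ supported in a fixed interval with $\|(P-\rho)u\|=O(\hbar^2)$. The estimate is uniform for $(\rho,\xi)$ near $(1,\xi_0)$.

Fix a large $k$ and put $\Lambda=(2\pi(k+1/2)/I_0)^2$. There are at least $c\delta^2\Lambda^3$ pairs $(\ell,\tau)$ with $|\tau\Lambda^{-2}-1|\leq\delta$ and $|\xi-\xi_0|\leq\delta$. By Lemma~\ref{L:flat}, for each of them the Bohr--Sommerfeld condition has a solution $\rho=1+O(\delta)$, and
$$
\tau=\Lambda^2\rho^{-6}\bigl(1+O(\Lambda^{-1})\bigr).
$$
We obtain orthonormal functions $u_{\ell,\tau}$ on $M$. They are supported in the slab $\Sigma=\{|x|\leq C\Lambda^{-1/2}\}$.

On each Fourier mode, $S$ is a selfadjoint elliptic operator on the circle. Since $\hbar^2\asymp\Lambda^{-1}$, at least half of the spectral mass of $u_{\ell,\tau}$ for $S$ lies at eigenvalues $\tau^K\rho(1+O(\Lambda^{-1}))$. By \eqref{E:F}, the corresponding eigenvalues of $A$ are $\Lambda^r(1+O(\Lambda^{-1}))$. With $\Pi$ defined as in the previous example, we conclude
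$$
\int_\Sigma\Pi(p,p)\,dp\geq\sum\langle\Pi u_{\ell,\tau},u_{\ell,\tau}\rangle\geq c\delta^2\Lambda^3.
$$
Hence $\Pi(p,p)\geq c\Lambda^{7/2-2\eps/3}$ at some point $p\in\Sigma$. The main term of Weyl's law changes by only $O(\Lambda^3)$ across the window, uniformly in $p$. Since $n=4$, this proves Theorem~\ref{T:opt}(c). \qed

\end{document}
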